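# THE CRITICAL POINT OF LARGE DIMENSIONAL THRESHOLD CONTACT PROCESSES FOR ALL THRESHOLDS

Claude

*Autonomous unpublished manuscript*

We find the asymptotics, as $d\to\infty$, of the critical point $\lambda_c$ of the threshold $\theta$ contact process on $\mathbb Z^d$, uniformly over the whole range $1\le\theta\le d$ in which it is finite. For fixed $\theta$, $2d\lambda_c$ tends to an explicit constant. For intermediate thresholds $\lambda_c\sim\theta/(d-\theta)$, and for $\theta=d$, $\lambda_c\sim d/\log d$. As a consequence, the threshold voter model coexists for thresholds up to $(1/2-o(1))d$.

## 1. Introduction and results

The threshold $\theta$ contact process $(\eta_t)$ is the attractive spin system on $\{0,1\}^{\mathbb Z^d}$ [see Liggett (1985)] with the following transitions:

- An occupied site (spin 1) becomes vacant (spin 0) at rate 1.
- A vacant site becomes occupied at rate $\lambda$, provided that at least $\theta$ of its $2d$ neighbors are occupied.

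We build it from independent Poisson processes at each site: *down marks* of rate 1, which empty the site, and *up marks* of rate $\lambda$, which are *accepted* or *rejected* according to the rule above. The process *dies out* if, started from all sites occupied, $\mathbb P(\eta_t(0)=1)\to0$. Otherwise it *survives*. The critical point $\lambda_c=\lambda_c(d,\theta)$ separates the two behaviors.

If $\theta>d$, a vacant translate of $\{0,1\}^d$ stays vacant forever, so $\lambda_c=\infty$. If $\theta\le d$, then $\lambda_c<\infty$, as a consequence of Toom (1974). Mountford and Schonmann (2009) proved that $\lambda_c\to0$ as $d\to\infty$ with $\theta$ fixed. They gave no rate, and conjectured that $d\lambda_c$ has a positive finite limit. For $\theta=1$, Xue (2013) proved that $2d\lambda_c\to1$. On homogeneous trees, Fontes and Schonmann (2008) showed that the degree times $\lambda_c$ tends to a mean-field constant $\Phi_\theta$.

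Here the threshold may depend on the dimension in any way. Let $\mathrm{Po}(u)$ be a Poisson variable with mean $u$, and set

$$\beta_\theta=\inf_{u>0}\frac{u^2}{2\,\mathbb E(\mathrm{Po}(u)-\theta)^+},\qquad I(\mu,k)=\mu-k-k\log\frac\mu k,\qquad I(\mu,0)=\mu .$$

Let $a=a(d,\theta)$ be the unique solution of $I(a,d-\theta)=\log d$ with $a>d-\theta$.

THEOREM 1.1. *As $d\to\infty$, uniformly in $1\le\theta\le d$,*

$$\lambda_c(d,\theta)=(1+o(1))\,\frac{\beta_\theta}{2a(d,\theta)}.$$

*In particular:*

(i) *$2d\lambda_c\to\beta_\theta$ if $\theta$ is fixed;*

(ii) *$\lambda_c\sim\theta/(d-\theta)$ if $\theta\to\infty$ and $(d-\theta)/\log d\to\infty$;*

(iii) *$\lambda_c\sim d/\log d$ if $d-\theta=o(\log d)$.*

Thus $\lambda_c\to0$ if and only if $\theta=o(d)$, and the conjectured limit exists.

The three regimes come from the motion of an interface between the two phases. For fixed $\theta$, its direction is decided by an equal area rule. For larger $\theta$, a site at the interface has about $d\lambda/(1+\lambda)$ occupied neighbors, and this number is compared with $\theta$. The same mechanism occurs for long range models in Durrett (1992). When $\theta$ is close to $d$, a site receives so many up marks that a favorable fluctuation of probability about $1/d$ suffices. This produces the logarithm.

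In the threshold $\theta$ voter model, a spin flips at rate 1 when at least $\theta$ neighbors disagree with it. That model has an extremal invariant measure which is not a point mass whenever the threshold $\theta$ contact process survives at $\lambda=1$ [Cox and Durrett (1991); Liggett (1999), Part II, Proposition 2.11]. Theorem 1.1 therefore gives the following.

THEOREM 1.2. *Let $\varepsilon>0$. For large $d$ and every $\theta\le(1/2-\varepsilon)d$, the threshold $\theta$ voter model on $\mathbb Z^d$ has an extremal invariant measure which is not a point mass.*

Section 2 reduces Theorem 1.1 to four lemmas, which are proved in Sections 3–6. Section 7 contains further comments.

## 2. Approach to the proof of Theorem 1.1

Since $\beta_1=1$, Xue's theorem allows us to suppose that $\theta\ge2$. Fix $\varepsilon\in(0,1/2)$ and set

$$\lambda_0=(1-\varepsilon)\frac{\beta_\theta}{2a},\qquad\lambda_1=(1+\varepsilon)\frac{\beta_\theta}{2a},\qquad k=d-\theta,\qquad\ell=\log d,\qquad p=\frac\lambda{1+\lambda}.$$

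We must show that $\lambda_0\le\lambda_c\le\lambda_1$. From now on $d$ is large, depending only on $\varepsilon$, and estimates as $d\to\infty$ are uniform in $\theta$.

For integers $n\ge0$ we have $(n-\theta)^+\le n(n-1)/(4\theta-2)$. Together with the choice $u=2\theta$, this gives

$$2\theta-1\le\beta_\theta\le2\theta.\tag{2.1}$$

Since $I(\mu,k)=\int_k^\mu(1-k/s)\,ds$, the ratio $I(\mu,k)/\mu$ is nondecreasing in $\mu\ge k$, and $(\mu-k)^2/(2\mu)\le I(\mu,k)\le\mu$. Hence

$$\max(k,\ell)\le a\le2(k+\ell),\qquad(a-k)^2\le2a\ell.\tag{2.2}$$

The special cases (i)–(iii) follow from the general formula and these bounds. Also $\lambda_1\le d$.

We write $|x|$, $|x|_2$ and $\|x\|$ for the $\ell^1$, Euclidean and supremum norms, and $Q_R=\{x\in\mathbb Z^d:\|x\|\le R\}$. The transition operator of simple random walk is $P$. A *chain* is a sequence of up marks at increasing times, consecutive ones being at neighboring sites. In a time interval of length $t$,

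$$\mathbb P(\text{a chain of }n\text{ up marks ends at a given site})\le(2d\lambda t)^n/n!.\tag{2.3}$$

A probability is *overwhelming* if it is at least $1-\exp(-d^6+O(d\ell))$.

Set $\rho=2d^{50}$, $Q=Q_{2\rho}$ and $\mathcal N=Q_\rho\setminus\{0\}$. For $v\in\mathbb R^d$ let

$$X_v=\{z\in\mathcal N:v\cdot z>0\},\qquad\mathcal N_v=\{z\in\mathcal N:v\cdot z=0\}.$$

Call $v$ *generic* if $\mathcal N_v=\varnothing$. Throughout, $i\in\{0,1\}$ is the spin whose phase should prevail.

DEFINITION (*Admissible processes*). A process adapted to the marks is *admissible* if it behaves as follows in $Q$. Spins change only at marks, down marks empty the site, and up marks at vacant sites are accepted or rejected by a predictable rule. If $i=0$, the rule must reject when fewer than $\theta$ neighbors are occupied. If $i=1$, it must accept when at least $\theta$ are. Nothing is required outside $Q$.

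DEFINITION (*Droplets*). Let $d^2\le T\le d^{41}$. Let $W$ be an event determined by the marks and the trajectory in $Q\times[0,T]$, and preserved when spins of the trajectory are changed to $i$. Write $W^z$ for its translate by $z$ in space, and $W'$ for its translate by $T$ in time. We call $W$ an *$i$-droplet* if:

(D1) For every admissible process and every generic $v$,
$$\mathbb P(W\setminus W')\le e^{-d^5},\qquad\mathbb P\Big(\Big(\bigcap_{z\in X_v}W^z\Big)\setminus W'\Big)\le e^{-d^5}.$$

(D2) $\mathbb P(W)\ge1/2$ for some admissible process.

(D3) If $i=0$, then $W$ implies that $\eta_T$ vanishes on $Q_{d^3T}$. If $i=1$, then $\mathbb P(W)\le1/2$ for the identically vacant trajectory.

So a droplet is a finite piece of one phase that persists under any boundary condition, and is created by its translates on one side of a generic hyperplane.

LEMMA 2.1 (A droplet decides the phase). *Let $\lambda\le d$. If there is a 1-droplet, then $\lambda\ge\lambda_c$. If there is a 0-droplet, then $\lambda\le\lambda_c$.*

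LEMMA 2.2 (Small thresholds). *If $\theta\le\ell^6$, there is an $i$-droplet at $\lambda=\lambda_i$, for $i=0,1$.*

LEMMA 2.3 (Large thresholds). *If $\theta>\ell^6$, there is a 0-droplet at $\lambda=\lambda_0$. If also $k\ge\ell^6$, there is a 1-droplet at $\lambda=\lambda_1$.*

LEMMA 2.4 (Thresholds close to $d$). *If $k<\ell^6$, the process survives at $\lambda=\lambda_1$.*

These four lemmas prove Theorem 1.1.

## 3. Rescaling (proof of Lemma 2.1)

We need a version of Toom's theorem whose dependence on $d$ is explicit. It uses a hierarchy of sparse errors, as in Gács (1986), Bramson and Gray (1991) and Bravyi and Haah (2013). In this section distances are in the supremum norm, and $K=2^{d^2}$.

Let $A,E\subset\mathbb Z^d\times\mathbb Z$ be random sets such that

$$\mathbb P(F\subset E)\le e^{-d^4|F|}\quad\text{for each finite }F\text{ whose points are more than }K\text{ apart.}\tag{3.1}$$

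Let $Y_1,Y_2\subset Q_K$ and $|v|\le K$, with $v\cdot z\ge1$ on $Y_1$ and $v\cdot z\le0$ on $Y_2$. A *step of type $b$* goes from $(x,n)$ to $(x+z,n-1)$ with $z\in Y_b$. Suppose that

$$\text{from each point of }A\setminus E\text{ there is a step of each type into }A.\tag{3.2}$$

Set $L_0=1$, $R_0=K$, $L_{j+1}=2^jK^4R_j$ and $R_{j+1}=K^2L_{j+1}$. A point is *0-bad* if it is within $R_0$ of $E$. It is *$(j+1)$-bad* if within $R_{j+1}$ of it there are two $j$-bad points more than $10R_j$ apart. Let $\mathcal D$ be the set of points that are, for some $j$, within $K^3R_j$ of a $j$-bad point. Let $\mathcal B_j(w)$ be the event that there is a $j$-bad point within $2K^3R_j$ of $w$.

LEMMA 3.1 (Sparse errors).

(i) *$\mathbb P(\mathcal B_j(w))\le\exp(-2^jd)$.*

(ii) *For every $j$, each $w\in A\setminus\mathcal D$ starts a path in $A$ of $L_j$ steps, more than three quarters of which have type 1.*

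(iii) *Let $j\ge1$, and suppose that no $\mathcal B_{j'}(w)$, $j'\ge j$, occurs. A sequence of points within $R_j$ of $w$, with consecutive distances at most $K$ and diameter at least $L_j/2$, has a point outside $\mathcal D$.*

PROOF. (i) A $j$-bad point is certified by $2^j$ points of $E$, within $2R_j$ of it and more than $K$ apart. The union bound $p_j$ over certificates satisfies $p_0\le(3K)^{d+1}e^{-d^4}$ and $p_{j+1}\le(3R_{j+1})^{2(d+1)}p_j^2$. Since $\log R_j=O(d^2(j+1)^2)$, we get $p_j\le\exp(-2^j(d^4-O(d^3)))$, and (i) follows.

(ii) Call a point *$j$-deep* if it starts a path in $A$ of $L_j$ steps. Let $M_j=30KR_j$, $\delta_0=0$ and $\delta_{j+1}=\delta_j+4M_j/L_{j+1}$, so that $\delta_j\le240K^{-3}$. We prove by induction:

$(*)$ If $w$ is $j$-deep and not $j$-bad, then for each $b$ it starts a path in $A$ of $2L_j$ steps, with at most $\delta_jL_j$ of the first $L_j$ steps not of type $b$.

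Call the first half of such a path a *stride* of type $b$. It ends at a $j$-deep point. For $j=0$, $(*)$ follows from (3.2).

Let $w$ be $j$-deep and not $(j+1)$-bad, and suppose that it is either $(j+1)$-deep or outside $\mathcal D$. We construct the paths required at level $j+1$. The $j$-bad points within $R_{j+1}$ of $w$ form a set $Z$ of diameter at most $10R_j$. We take strides of type $b$, and need only get past $Z$. If $Z\ne\varnothing$, let $n_+$ be its largest time.

Suppose that the time of $w$ exceeds $n_++M_j$. When a stride first ends at a time at most $n_++M_j$, try from there both a run of strides of type 1 and a run of type 2. If both runs got stuck in $Z$, each would have between $M_j-L_j$ and $2M_j$ steps. The values of $v\cdot x$ at their ends would then differ by at least $M_j/2>10KR_j$, which is impossible. So one run reaches a time earlier than all of $Z$ within $2M_j$ steps.

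Suppose instead that the time of $w$ is at most $n_++M_j$. If $w$ is $(j+1)$-deep, follow its path for $2M_j$ steps. If $w\notin\mathcal D$, then $Z$ is farther than $2KM_j$ from $w$, and strides cannot hit it.

In each case we then resume strides of type $b$. Among the first $L_{j+1}$ steps at most $\delta_jL_{j+1}+4M_j$ have the wrong type. This proves $(*)$, and also that a point of $A\setminus\mathcal D$ is $j$-deep for all $j$. Claim (ii) follows.

(iii) The sequence is farther than $K^3R_{j'}$ from all $j'$-bad points, for $j'\ge j$, and has diameter at least $K^4R_{j-1}/2$. Stop it when it first gets to distance at least $K^4R_{j-1}/4$ from its first point. That point is not $j$-bad. So the terms within $K^3R_{j-1}$ of a $(j-1)$-bad point form a set of diameter at most $3K^3R_{j-1}$. Either the part before the first such term or the part after the last has diameter at least $K^4R_{j-1}/10$. Repeat with this part, one level lower, down to level 0. □

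We turn to Lemma 2.1. Following Mountford and Schonmann (2009), we define good configurations by their future. Let $\kappa=e^{-d^5/2}$. A configuration on $Q$ is *good* if the threshold contact process started from it, with the spins outside $Q$ frozen at $1-i$, has $\mathbb P(W)\ge1-\kappa$. Changing spins to $i$ preserves goodness.

Let $W_*$ be $W$, or $\bigcap_{z\in X_v}W^z$ with $v$ generic. Any admissible process can be continued after time $T$ by this frozen dynamics. So (D1) gives

$$\mathbb P(W_*,\ \eta_T\text{ is not good})\le\kappa.\tag{3.3}$$

By (D2) good configurations exist, and hence the constant $i$ is good.

Start the process on $\mathbb Z^d$ from all sites occupied, and let $\xi_n$ be the set of $x$ such that $\eta_{nT}$ is good on $x+Q$. For $n\ge1$ and each $x$, run a local process in $x+Q_{4\rho}$ during $[(n-1)T,nT]$, from $\eta_{(n-1)T}$, with outside spins frozen at $1-i$. Put $(x,n)$ in $E$ in each of these cases:

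- $x\in\xi_{n-1}$, or $x+X_v\subset\xi_{n-1}$ for a generic $v$, but the local process does not end good on $x+Q$.
- $x\in\xi_{n-1}$, but the local process violates the corresponding translate of $W$.
- A chain of $\lfloor d^3T\rfloor$ up marks in this time interval ends at $x$.

By attractivity, (3.3) and (2.3), this has conditional probability at most $(|\mathcal N|+4)\kappa\le e^{-d^4}$, given the past. For fixed $n$ these events are conditionally independent at sites more than $K$ apart. Hence (3.1) holds. It also holds conditionally on the past up to any time, for later points.

For $n\ge1$, put $(x,n)$ in $A$ if $x\notin\xi_n$. The points with $n\le0$ are all in $A$ if $i=0$, and none is if $i=1$. Then (3.2) holds with $Y_1=X_v$ and $Y_2=\{0\}$, for each generic $v$. Here we replace $v$ by a vertex of the polyhedron $\{u:u\cdot z\ge1\text{ for all }z\in X_v\}$. By Cramer's rule, its norm is at most $d\cdot d!\,\rho^d\le K$.

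PROOF OF LEMMA 2.1 FOR $i=1$. No point starts arbitrarily long paths in $A$, so $A\subset\mathcal D$. Hence $\mathbb P(0\in\xi_n)\ge1/2$ for all $n$. By (D3) the vacant configuration is not good, so the process survives. □

For $i=0$ the vacant phase must also advance in nongeneric directions. We use nucleation and an induction on the dimension of a face, in the spirit of Schonmann (1992). For the rest of this section $d$ is fixed.

Add $d$ independent families of extra down marks, of arbitrarily small rate. They act on $\eta$, but not on the local processes. Everything above remains true conditionally on the extra marks. By a change of time scale, it suffices to prove that this process dies out.

Let $\mathcal F_n^m$ be generated by all marks up to time $nT$, together with all marks of the families $m+1,\dots,d$. The *rank* of $v$ is the dimension of the span of $\mathcal N_v$. Let $\Gamma_v(s)$ be the set of sums of at most $s$ elements of $X_v\cup\mathcal N_v$, at least one of which is in $X_v$. A quantity is *negligible* if it has a deterministic bound, uniform in $w$, that decays faster than every power of $N$.

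LEMMA 3.2 (Every face advances). *Let $v$ have rank $m$. There are events $\mathcal E_N^v(w)$, for $N\ge1$ and $w=(x,n)$, determined by the marks up to time $(n+N)T$, with the following properties. First, $\mathbb P(\mathcal E^v_N(w)\mid\mathcal F^m_{n-N})$ is negligible. Second, if $w\in A\setminus\mathcal D$, $N\le n$, and no $\mathcal E^v_{N'}(w)$ with $N'\ge N$ occurs, then*

$$w+(y,-s)\in A\setminus\mathcal D\quad\text{for some }1\le s\le N\text{ and }y\in\Gamma_v(s).$$

PROOF. For small $N$ we take the sure event. There are finitely many sets $X_v$, so all bounds are uniform in $v$.

If $m=0$, let $\mathcal E_N^v(w)=\mathcal B_j(w)$, with $j$ the largest index such that $4K^3R_j\le N$. Its conditional probability is negligible, since $\log N=O(j^2)$. The second property follows by applying Lemma 3.1(iii) to the second half of the path in Lemma 3.1(ii).

Let $m\ge1$, assume the lemma for smaller ranks, and take $w=(0,n)$. Let $\Lambda$ be the set of lattice points in the span of $\mathcal N_v$. Call $v'$ a *tilt* of $v$ if it has smaller rank and $X_{v'}\supset X_v$. An element of $\Gamma_{v'}(s)$ then either belongs to $\Gamma_v(s)$ or is a sum of at most $s$ elements of $\mathcal N_v$.

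Set $C=2|\mathcal N|+5$. We claim that for large $h$, each $x\in\Lambda$ with $|x|_2\ge h^C$ has a tilt $v'$ such that

$$|x+y|_2^2\le|x|_2^2-1\quad\text{for all }y\in\Gamma_{v'}(h)\cap\Lambda.\tag{3.4}$$

For some $b\in\{h^2,h^4,\dots,h^{2|\mathcal N|+2}\}$, none of the numbers $|x\cdot z|$, $z\in\mathcal N_v$, lies in $(b,h^2b]$. At least one of them exceeds $b$. Let $\mathcal N'=\{z\in\mathcal N_v:|x\cdot z|\le b\}$, and let $x'$ be the projection of $x$ on the orthogonal complement of $\mathcal N'$. Then $|x-x'|_2=O(b)$, so $x'\cdot z$ and $x\cdot z$ have the same sign on $\mathcal N_v\setminus\mathcal N'$. Subtracting a small positive multiple of $x'$ from $v$ gives a tilt with $\mathcal N_{v'}=\mathcal N'$. For $y$ as in (3.4), $x\cdot y\le-h^2b+hb\le-h^3$, while $|y|_2^2=O(h^2)$. This proves the claim.

Let $h(t)=\lfloor t^{1/(8C)}\rfloor$ and
$$\Omega=\{(x,t)\in\Lambda\times\mathbb Z:t\ge1,\ |x|_2^2\le\sqrt t\}.$$
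If $t_0$ is large, we can assign a tilt $v'$ to each $(x,t)\in\Omega$ with $t>t_0$, so that

$$(x+y,t-s)\in\Omega\quad\text{for all }s\le h(t),\ y\in\Gamma_{v'}(s)\cap\Lambda.\tag{3.5}$$

Indeed, use (3.4) if $|x|_2\ge h(t)^C$, and any tilt otherwise.

Let $q=\lfloor\sqrt N\rfloor$. Say that the *trial at time $n'$ succeeds* if:

(a) $\eta_{(n'+t)T}$ vanishes on $x+Q$ for all $(x,t)\in\Omega$ with $t\le t_0$;

(b) no $\mathcal E^{v'}_{N'}((x,n'+t))$ occurs with $(x,t)\in\Omega$, $t_0<t\le q$ and $h(t)\le N'\le q$.

Fix $t_0$ so large that (b) fails with probability at most $1/4$, given $\mathcal F^{m-1}_{n'-q}$. Condition (a) involves a bounded number of sites and times. Take intervals ending at those times, so short that with probability at least $3/4$ none of those sites has an up mark in them. Consider the event that each of the sites has a mark of family $m$ in each of the intervals. It belongs to $\mathcal F^{m-1}_{n'-q}$, is independent of $\mathcal F^m_{n'-q}$, and has a probability $\alpha>0$ not depending on $N$. So the trial succeeds with probability at least $\alpha/2$, given $\mathcal F^m_{n'-q}$.

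Make trials at times $4q$ apart in $[n-N/2,n-N/4]$. The trial at $n'$ is decided by time $(n'+2q)T$. Let $\mathcal E^v_N(w)$ be the union of two events:

- $N\le n$ and all these trials fail.
- Some $\mathcal E^{v'}_{N'}(u)$ occurs, with $v'$ a tilt, $\|u-w\|\le N/2$ and $h(q)\le N'\le N/2$.

Its conditional probability is negligible.

Under the hypotheses of the second property, the trial at some time $n'$ succeeds. Moreover, the induction hypothesis applies with range $h(t)$ at every $(x,n'+t)$ with $(x,t)\in\Omega$ and $t_0<t\le n-n'$. Apply it repeatedly, starting from $w$. By (3.5), as long as the increments belong to $\Lambda$, we stay in $\Omega+(0,n')$. By (a), we cannot reach $t\le t_0$ in this way. So some increment belongs to $\Gamma_v(\cdot)$, and the point then reached is as required. □

PROOF OF LEMMA 2.1 FOR $i=0$. Take $v=0$ in Lemma 3.2. Then $\Gamma_v(s)=\varnothing$, so $\mathbb P((x,n)\in A\setminus\mathcal D)$ decays faster than every power of $n$.

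If $(x,n)\notin A\cup\mathcal D$, then $x\in\xi_n$, and neither $(x,n+1)$ nor $(x,n+2)$ is in $E$. By (D3), $x$ is then vacant throughout $[(n+1)T,(n+2)T]$. Suppose that the origin is occupied at time $(n+1)T$. Tracing occupied sites backward gives a nearest neighbor path in $A\cup\mathcal D$ from $(0,n)$ to distance $n/2$. With probability tending to 1, no point of $A\setminus\mathcal D$ lies within that distance. By Lemma 3.1(i) and (iii), the probability of such a path in $\mathcal D$ tends to 0. So the process dies out. □

## 4. Small thresholds (proof of Lemma 2.2)

Set $r=100$. The first lemma is related to the thin sets of Mountford and Schonmann (2009), and to ideas of Balogh, Bollobás and Morris (2009). Call a set *separated* if its points are at $\ell^1$ distance at least 5 from each other.

LEMMA 4.1 (Thin sets).

(i) *Given $C\ge1$ and sets $\Sigma_n\subset\mathbb Z^d$, let*
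$$h_n=\sum_{j=0}^{r-1}(CP)^j1_{\Sigma_{n-j}\cup\dots\cup\Sigma_n},\qquad B_n=\{h_n\ge1\}\supset\Sigma_n.$$
*If $x\notin B_n$ and $(CP)^r1_{\Sigma_{n-r}\cup\dots\cup\Sigma_n}(x)\le1$, then $P1_{B_{n-1}\cup B_n}(x)<2/C$.*

(ii) *If a random set $\Sigma$ satisfies $\mathbb P(F\subset\Sigma)\le d^{-40|F|}$ for all finite separated $F$, then $\mathbb P(P^r1_\Sigma(x)>d^{-20})\le e^{-d^{10}}$.*

PROOF. (i) Apply $CP$ to the inequality $1_{B_{n-1}\cup B_n}\le\sum_{j<r}(CP)^j1_{\Sigma_{n-j-1}\cup\dots\cup\Sigma_n}$. At $x$, the result is at most $h_n(x)+1<2$.

(ii) Partition $\mathbb Z^d$ into at most $d^5$ separated classes. Since $P^r(x,y)\le d^{-40}$, expanding the product over a class $F$ gives $\mathbb E\exp(d^{40}P^r1_{\Sigma\cap F}(x))\le e^2$. Apply Markov's inequality to each class. □

Let $\lambda=\lambda_i$ and $c=2d\lambda$. Then $c=(1-\varepsilon+o(1))\beta_\theta$ if $i=0$, and $c=(1+\varepsilon+o(1))\beta_\theta$ if $i=1$. Write $f_j(u)=\mathbb P(\mathrm{Po}(u)\ge j)$. The next proof uses a potential of the kind known from spatially coupled recursions; see Yedla, Jian, Nguyen and Pfister (2014).

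LEMMA 4.2 (Profiles). *There are $\delta=\delta(\varepsilon)>0$ and a function $\phi:\mathbb Z^d\to[0,1]$, taking at most $1/\delta$ values and equal to $1-i$ outside $Q_{2d^{12}}$, such that:*

- *if $i=0$, then $\phi\le1/100$ on $Q_{d^{12}}$, and $Pf_\theta(c\phi)\le\phi-\delta$ wherever $\phi<1$;*
- *if $i=1$, then $\phi>0$ on $Q_{d^{12}}$, and $Pf_\theta(c\phi)\ge\phi+\delta$ wherever $\phi>0$.*

PROOF. It suffices to find a function equal to $1-i$ outside a box $B=Q_R$, with $R=R(\varepsilon)$, that satisfies the condition required on $Q_{d^{12}}$ at a single site. We then take the minimum ($i=0$) or the maximum ($i=1$) of its translates.

For $\theta\ge\theta_0(\varepsilon)$, let $B=Q_1$ and $\sigma=\varepsilon/100$. If $i=1$, take $\phi=1/2-\sigma$ on $B$. If $i=0$, take $\phi(0)=\sigma$ and $\phi=1/2+\sigma$ elsewhere in $B$. These choices work because $f_\theta(c\phi)\to i$ on $B$ as $\theta\to\infty$, and each site of $B$ has at least $d$ neighbors in $B$.

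Now fix $\theta<\theta_0$. Let $c'=(1-\varepsilon/2)\beta_\theta$ if $i=0$, and $c'=(1+\varepsilon/2)\beta_\theta$ if $i=1$. Put $g(t)=f_\theta(c't)$ and $F(u)=\int_0^uf_\theta=\mathbb E(\mathrm{Po}(u)-\theta)^+$. For $0\le s\le g(1)$ let

$$G(s)=\int_0^sg^{-1}=\max_{0\le t\le1}\,[st-F(c't)/c'],\qquad U(s)=G(s)-s^2/2.$$

Among functions $\psi$ with values in $[0,g(1)]$ on $B$ and equal to $1-i$ outside, minimize

$$\sum_{x\in B}U(\psi(x))+\frac1{4d}\sum_{\text{edges }xy}(\psi(x)-\psi(y))^2.$$

As a function of $s=\psi(x)$, this is $G(s)-sP\psi(x)$ plus a constant. So the minimizer has $\psi=g(\phi_0)$ on $B$, where $\phi_0=P\psi$. For a function constant on $B$, the second sum, with its factor, is at most $|B|/R$.

If $i=0$, taking $t=s$ gives $U(s)\ge\varepsilon s^2/4$. Compare $\psi$ with the function that is 0 on $B$. The averages of $\psi$ and $\phi_0$ over $B$ are then $O(R^{-1/2})$, so $\phi_0\le1/200$ somewhere if $R$ is large.

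If $i=1$, the function $F(u)-u^2/(2c')$ has a positive maximum, at some $u=c't$. Then $g(t)=t$ and $U(t)<0$. Compare $\psi$ with the function that is $t$ on $B$. For large $R$, we get $U(\psi(x))\le U(t)/2$ at some $x\in B$. So $\phi_0(x)$ is bounded away from 0, uniformly in $d$.

For small $\sigma>0$, define $\phi$ on $B$ by

$$\phi=1\wedge\sigma(\lceil\phi_0/\sigma\rceil+1)\quad(i=0),\qquad\phi=\sigma(\lfloor\phi_0/\sigma\rfloor-1)^+\quad(i=1).$$

There is $C=C(\varepsilon)$ such that, where $\phi_0\ge C\sigma$, we have $c\phi\le c'\phi_0$ if $i=0$ and $c\phi\ge c'\phi_0$ if $i=1$. Elsewhere in $B$ both $\psi$ and $f_\theta(c\phi)$ are $O(\sigma^2)$, since $\theta\ge2$. So $(-1)^i(f_\theta(c\phi)-\psi)\le\sigma/2$ everywhere. Applying $P$ finishes the proof. □

Let $\tau=3\ell$, and call $[(n-1)\tau,n\tau)$ *block $n$*. Let $N_t^x(y)$ be the number of occupied neighbors of $y$ other than $x$, and

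$$m_t^j(x)=\frac1{2d}\,\#\{y\sim x:N^x_t(y)\ge j\}.$$

Say that $x$ *violates* at time $t$ if $(-1)^i(m^\theta_t(x)-\phi(x))>0$. Let $V_n\subset Q_{2d^{12}}$ be the set of sites that violate at some time in block $n$.

LEMMA 4.3 (Local mean-field estimate). *For each admissible process there are random sets $\Sigma_n\subset Q_\rho$, $n\ge3$, determined by time $n\tau$, with the following properties.*

(i) *Given the past before block $n-2$, $\mathbb P(F\subset\Sigma_n)\le\exp(-d^{1/5}|F|)$ for separated $F$.*

(ii) *Let $x\in Q_\rho\setminus\Sigma_n$, let $t$ be in block $n$, and let $j\in\{\theta-1,\theta\}$. If $V$ is the set of sites that violate during $[t-\tau,t)$, then*
$$(-1)^i\big(m_t^j(x)-Pf_j(c\phi)(x)\big)\le c\tau P1_V(x)+o(1).$$

PROOF. Call a site *unusual* in a block if it has an up mark, or no down mark, in it. This has probability $O(\ell^7/d)$. Put $x$ in $\Sigma_n$ if, in one of the blocks $n-2,n-1,n$, more than $d^{1/4}$ of its neighbors, or more than $d^{5/4}$ sites at $\ell^1$ distance 2 from it, are unusual. These events have probability at most $e^{-d^{1/4}}$, and are independent over a separated set. For other $x$, at most $3d^{1/4}$ neighbors and $3d^{5/4}$ sites at distance 2 are ever occupied in blocks $n-1,n$.

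Consider the chain that jumps from $N$ to $N+1$ at rate $c\phi(y)$ and to $N-1$ at rate $N$. Let $q_y(s,N)$ be the probability that, started from $N$, it is at least $j$ at time $s$. This function increases in $N$. For $N\le2d$ and $s\le\tau/d$,

$$q_y(\tau,N)=f_j(c\phi(y))+o(1),\qquad q_y(s,N)=1_{\{N\ge j\}}+o(1).\tag{4.1}$$

For each multiple $t'$ of $\tau/d$ in $((n-1)\tau,n\tau]$, let

$$Y_s=\sum_{y\sim x}q_y(t'-s,N^x_s(y)),\qquad t'-\tau\le s\le t'.$$

Let $M$ be its martingale part, stopped when more than $3d^{5/4}$ sites at distance 2 from $x$ are occupied. Two sites have at most two common neighbors. So $M$ has jumps of size at most 2, and predictable quadratic variation at most $16d^{5/4}\tau$. Put $x$ in $\Sigma_n$ also if $\sup|M|\ge d^{7/8}$ for some $t'$ and $j$.

A martingale with jumps of size at most 2 and predictable quadratic variation at most $b$ increases by $u$ or more with probability at most $\exp(-u^2/(4u+2b))$ [van de Geer (1995), Lemma 2.1]. The martingales of separated sites have no common jumps. Stop each when it reaches $\pm d^{7/8}$, apply this inequality to their signed sum, and take a union bound over $t'$, $j$ and the sign at each site. All sites of $F$ satisfy the second condition with probability at most $e^{-d^{1/4}|F|}$. If $F\subset\Sigma_n$, at least half of its sites satisfy the same one of the two conditions. This proves (i).

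For (ii), take $t'\in(t,t+\tau/d]$. If $b_s(y)\le c$ is the rate at which $N^x(y)$ increases, the drift of $Y$ is

$$\sum_{y\sim x}(b_s(y)-c\phi(y))\,\big[q_y(t'-s,N^x_s(y)+1)-q_y(t'-s,N^x_s(y))\big].$$

If $i=0$ and $y\notin V$ is vacant, then $b_s(y)\le c\phi(y)$. If $i=1$ and $y\notin V$, then $b_s(y)\ge c\phi(y)-\lambda(N^x_s(y)+1)$. In both cases $(-1)^i$ times the integrated drift up to time $t$ is at most $2d\,c\tau P1_V(x)+o(d)$. Now use (4.1). □

PROOF OF LEMMA 2.2. Let $n_0=d^7$, $T=n_0\tau$ and $[V]=\sup_xP^r1_V(x)$. Let $W$ be the event $[V_{n_0}]\le d^{-4}$. If $i=0$, require also that $\eta_T$ vanish on $Q_{d^3T}$. Monotonicity and (D3) are clear. By Lemmas 4.1(ii) and 4.3(i), with overwhelming probability

$$[\Sigma_n]\le d^{-20}\quad\text{for }3\le n\le2n_0.\tag{4.2}$$

For (D2) with $i=0$, use the identically vacant process. With $i=1$, use the process that accepts every up mark. For it the drift estimate holds with $V=\varnothing$, so $V_{n_0}\subset\Sigma_{n_0}$.

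For (D1), we first check that $\bigcap_{z\in X_v}W^z$ implies $[V_{n_0}]\le d^{-1/2}$. Call $x$ *covered* if $\phi(x-z)=\phi(x)$ for some $z\in X_v$ with $|z|=2$. A violation at such a site is also a violation for the translated profile. If $x,x'$ are distinct neighbors of a site, one of $\pm(x-x')$ is in $X_v$. So the uncovered neighbors of any site carry distinct values of $\phi$. Hence $[V_{n_0}]\le d^2d^{-4}+1/(2d\delta)\le d^{-1/2}$.

Suppose now that $[V_{n_0}]\le d^{-1/2}$ and that (4.2) holds. Define $B_n$ as in Lemma 4.1(i), with $C=4c\tau/\delta$, after replacing $\Sigma_{n_0}$ by $V_{n_0}$. The hypothesis on $(CP)^r$ there holds, since $C^r=d^{o(1)}$. We claim that $V_n\subset B_n$ for $n_0\le n\le2n_0$. At a first violation at a site $x\notin B_n$, Lemmas 4.1(i) and 4.3(ii) would give
$$(-1)^i\big(m^\theta_t(x)-Pf_\theta(c\phi)(x)\big)\le\delta/2+o(1),$$
contradicting Lemma 4.2. In particular $[V_{2n_0}]\le r^2C^rd^{-20}\le d^{-4}$. This proves (D1) for $i=1$.

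For $i=0$ we must still empty $Q_{d^3T}$. Let each newborn particle choose a parent uniformly among its occupied neighbors. Since $c\le2\theta$, a particle at $y$ has children at rate at most $2m_t^{\theta-1}(y)\le2$. Call it *calm* when $m_t^{\theta-1}(y)\le1/4$. By (2.3), with overwhelming probability every line of descent during $[T,2T]$ that ends in $Q_{d^3T}$ stays in $Q_{d^{12}-1}$. We count only lines in that box, where $Pf_{\theta-1}(c\phi)\le1/25$ by Markov's inequality. In the situation of the previous paragraph, Lemma 4.3(ii) gives:

(4.3) In a block $n>n_0+r$, a particle is calm unless it is within $\ell^1$ distance $r$ of $\Sigma_{n-r}\cup\dots\cup\Sigma_n$.

Divide $[T,2T]$ into epochs of $\lceil d^{1/20}\rceil$ blocks, each of duration $T_1$, ignoring a remainder. Call a line of descent *regular* in an epoch if one of the following holds:

- It is calm after the first $r+2$ blocks.
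- It contains more than $d^{1/10}$ births.
- It starts within $\ell^1$ distance $d^{1/10}+r$ of $\Sigma_n$, for some block $n$ of the epoch other than the first two.

Given the past, the expected number of regular lines that start from a given particle and last through the epoch is at most

$$e^{3(r+2)\tau-T_1/2}+\sum_{s>d^{1/10}}\frac{(2T_1)^s}{s!}+(2d+1)^{2d^{1/10}+r+1}e^{-d^{1/5}}\le\frac12 .$$

The last term uses Lemma 4.3(i) and the fact that distinct lines end at distinct sites. There are more than $2d^6$ epochs, so with overwhelming probability no line is regular in all of them. By (4.3), any line reaching $Q_{d^3T}$ at time $2T$ would be. This completes (D1). □

## 5. Large thresholds (proof of Lemma 2.3)

Now blocks have length $\tau=\ell^6$, and distances are in the $\ell^1$ norm. Let $\lambda=\lambda_i$ and

$$n_0=d^{40},\quad T=n_0\tau,\quad M=\lceil\ell^5\rceil,\quad D=\lfloor\ell^3\rfloor,\quad L=\lfloor\delta\ell\rfloor,$$

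with $\delta=\delta(\varepsilon)>0$ small. Let $\pi_t(y)$ be 1 or 0 according as the last mark at $y$ in $[t-\tau,t]$ is up or down, and $1-i$ if there is none. For $i=0$, admissible processes satisfy $\eta_t\le\pi_t$ in $Q$ when $t\ge\tau$.

We will choose a set $S\subset Q_{d^{50}}$, whose sites are *deep* or *shallow*, a set $\mathcal L\subset S\times\mathbb Z$, and a set of *seeds* in $S\times\mathbb Z$. The second coordinate numbers the blocks. For a set $\mathcal C$ of points, call $y$ a *$\mathcal C$-neighbor* of $(x,n)$ if $y\sim x$ and $(y,n)$ or $(y,n-1)$ is in $\mathcal C$. The *closure* $\mathcal C$ of a set of seeds is obtained by repeatedly adding a point $(x,n)$ when:

- $x$ is deep and there are at least $M$ $\mathcal C$-neighbors; or
- $x$ is shallow and every set of $d$ neighbors of $x$ in $S$ contains at least $L$ $\mathcal C$-neighbors.

If $i=0$, every $(x,n)$ with no down mark at $x$ in block $n$ is a seed. The other seeds are defined next. We will have

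$$\mathbb P((x,n)\text{ is a seed})\le e^{-b\ell^5},\qquad b=b(\varepsilon)>0,\tag{5.1}$$

and these events will be independent at points more than 20 apart.

*Case A: $k\ge\ell^6$.* Let $S=Q_{d^{50}}$, let all sites be deep, and let $\mathcal L=\varnothing$. For each $x\in S$ choose $d$ *inner* neighbors in $S$, and call the other $d$ *outer*. Declare $(x,n)$ a seed if, at some up mark at $x$ in block $n$:

- for $i=0$, at least $\theta-M$ outer neighbors have $\pi=1$;
- for $i=1$, fewer than $\theta+M$ inner neighbors have $\pi=1$.

By (2.1) and (2.2), $dp-\theta=(\mp\varepsilon+o(1))\theta/(1+\lambda)$, with the minus sign for $i=0$. Both $\theta/(1+\lambda)$ and $dp(1-p)$ have the order of $\min(\theta,k)\ge\ell^6$. So Bernstein's inequality gives (5.1).

*Case B: $k<\ell^6$ and $i=0$.* Let $m=\lceil\ell^7\rceil$. Let $S$ consist of the sites of the box $Q_{d^{50}}$ with at least $m$ coordinates different from $\pm d^{50}$. A site is shallow if there are exactly $m$ such coordinates, and deep otherwise.

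A deep site has more than $d+m$ neighbors in $S$. So a birth there needs more than $m/2$ occupied neighbors in $S$.

A shallow site $x$ has $d-m$ neighbors outside the box, and they are adjacent to no other site of the box. Call $(x,n)$ *weak* if, at some up mark at $x$ in block $n$, at most $k+5L$ of them have $\pi=0$. A birth allows at most $d+k$ vacant neighbors. So at a birth at a shallow point that is not weak, every set of $d$ neighbors in $S$ contains more than $5L$ occupied sites.

The number of outside neighbors with $\pi=0$ is binomial, with mean at least $\mu=(1+\varepsilon)a$. By the monotonicity of $I(\mu,k)/\mu$ and (2.2), for small $\delta$,

$$I(\mu,k+5L)\ge(1+\varepsilon)\ell-5L\Big(1+\log\frac\mu{k+5L}\Big)\ge(1+\varepsilon/2)\ell.$$

By Chernoff's bound, a point is weak with probability at most $\lambda\tau d^{-1-\varepsilon/2}\le d^{-\varepsilon/3}$. The weak points of different sites are independent.

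Let $\mathcal L^0$ be the set of weak points, and $\mathcal L^{j+1}$ the set of shallow points with at least $L$ $\mathcal L^j$-neighbors. Set $\mathcal L=\mathcal L^0\cup\dots\cup\mathcal L^3$. The remaining seeds are the points of $\mathcal L^4$, and the deep points with at least $m/4$ $\mathcal L$-neighbors.

To check (5.1), note that a shallow site has at most $2m$ shallow neighbors, all in its own $m$-dimensional face of the box. Take four steps in distinct coordinates from a point of $\mathcal L^4$. This yields at least $(L-6)^4/4!$ sites, out of at most $(2m)^4$, with a weak point in one of five blocks. The probability of this is at most $e^{-b\ell^5}$. A deep site has at most $m+1$ shallow neighbors, and they lie in distinct faces. So they are $\mathcal L$-neighbors independently, each with probability at most $d^{-\varepsilon/4}$. This gives (5.1).

In both cases, build the closure one point at a time. When a point is added, draw one arrow for each of its current $\mathcal C$-neighbors, to a corresponding point of $\mathcal C$. The *history* of a point is the set of points reachable from it along arrows, itself included.

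LEMMA 5.1 (Few seeds cannot act at a distance). *If the history of $w$ contains at most $d^{32}$ seeds, then a seed can be reached from $w$ along at most $D$ arrows.*

PROOF. Let $A$ be the set of sites of the history, and $u=\lfloor L/2\rfloor$. For each hyperplane $H=\{x_j=s+1/2\}$, $s\in\mathbb Z$, cutting the box, let $1_H$ be the indicator of its upper side. Let $\mathrm{rk}_u(A)$ be the dimension of the space of functions on $A$ spanned by products of at most $u$ of these indicators.

We bound this dimension from above by the polynomial method of Hambardzumyan, Hatami and Qian (2020); see also Morrison and Noel (2018). Choose distinct nonzero reals $c_H$. Given coefficients $\alpha_J$, indexed by sets $J$ of at most $u$ hyperplanes, put

$$p_x(t)=\sum_J\alpha_J\prod_{H\in J}1_H(x)\,(1-t/c_H).$$

If the neighbors $x,y$ are separated by $H$, then $p_x(c_H)=p_y(c_H)$. So $p_x\equiv0$ as soon as $p_y\equiv0$ for $L>u$ neighbors $y$. Thus if the polynomials vanish at the sites of the seeds, then $p_x(0)=0$ on all of $A$. Hence

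$$\mathrm{rk}_u(A)\le(u+1)d^{32}.\tag{5.2}$$

Suppose that no seed can be reached along at most $D$ arrows. We show that $\mathrm{rk}_u(A)\ge\ell^u$, which contradicts (5.2).

Orient each coordinate away from the face of the box nearest to $w$ in that coordinate. An arrow following this orientation is *forward*. Each shallow point within $D$ arrows of $w$ has forward arrows in at least $L$ coordinates.

Let $w'$ be such a point and $F$ a set of coordinates. Suppose that all walks from $w'$ along at most $h$ forward arrows, avoiding the coordinates in $F$, meet only shallow points and stay within $D$ arrows of $w$. We claim that if $|F|+s\le L$, the sites they visit have $\mathrm{rk}_s\ge\binom{h+s}s$. This is trivial if $h=0$ or $s=0$. Otherwise take a forward arrow in a coordinate $j\notin F$. The hyperplane that it crosses separates the sites $A'$ visited after this arrow from the sites $A''$ visited while avoiding $F\cup\{j\}$. Multiplying by the indicator of the side of $A''$ shows that
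$$\mathrm{rk}_s(A'\cup A'')\ge\mathrm{rk}_s(A')+\mathrm{rk}_{s-1}(A'').$$
The claim follows by induction.

Take $h=\lceil\ell^2\rceil$, so that $u(h+1)\le D$ and $\binom{h+u}u\ge\ell^u$. Starting from $w$ with $F=\varnothing$, perform $u$ rounds. In each round, first walk to a deep point along at most $h$ forward arrows avoiding $F$. If this is impossible, the claim finishes the proof. Then follow an arrow in a coordinate not used so far, and add that coordinate to $F$.

There are at least $(M/2-D)^u$ sequences of coordinates that can be added in this way. To each one associate the product of the indicators of the far sides, as seen from $w$, of the $u$ hyperplanes crossed in those coordinates. It equals 1 at the end of its walk. At any endpoint, at most $D^u$ of these products are nonzero. Repeatedly select a product, and discard all those that are nonzero at its endpoint. This gives a triangular system of at least $((M/2-D)/D)^u\ge\ell^u$ functions. □

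PROOF OF LEMMA 2.3. Let $\mathcal C$ be the closure of the seeds in blocks $\lfloor n_0/2\rfloor,\dots,2n_0$. Call a set *$s$-connected* if it is connected by jumps of length at most $s$. With overwhelming probability,

$$\text{no }d^{30}\text{ of these seeds form a }5D\text{-connected set.}\tag{5.3}$$

Indeed, such a set would contain a $6D$-connected set of $d^6$ points more than 20 apart. There are $\exp(O(\ell^4)d^6)$ such sets, and (5.1) applies. We may assume (5.3) also for each translate of the construction by $z\in\mathcal N$.

Under (5.3), every history has fewer than $d^{30}$ seeds. This is the argument of Aizenman and Lebowitz (1988): the first history to fail would have at most $2d\cdot d^{30}$ seeds, and by Lemma 5.1 they would be $5D$-connected. Consequently each point of $\mathcal C$ is within $2D$ of a seed, and each history has diameter at most $d^{31}$.

Let $H_n$ be the set of $x$ such that $(x,n)$ is in $\mathcal L$, or in the closure of the seeds of blocks $n-d^{31},\dots,n$. Under (5.3), $H_n$ is the section of $\mathcal L\cup\mathcal C$ at $n$, for $n_0\le n\le2n_0$. Set

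$$U_n=\{x\in S\setminus H_n:\pi_{n\tau}(x)=1\},\qquad W_n=\{\eta_{n\tau}=i\text{ on }U_n\}.$$

Let $W=W_{n_0}$. If $i=0$, require also that $\eta_T$ vanish on $Q_{d^3T}$.

Condition (D2) holds for the identically vacant process if $i=0$, and for the process accepting every up mark if $i=1$. For (D3) with $i=1$, note that with probability $1-o(1)$ there is no seed within $2D+1$ of $(0,n_0)$, and some neighbor of 0 has $\pi_T=1$. Under (5.3), $U_{n_0}$ is then nonempty.

We next show that, under (5.3), $W_{n-1}$ implies $W_n$. For $i=0$, $W_{n-1}$ says that $S\setminus H_{n-1}$ is vacant. Just before a first birth in $S\setminus H_n$ during block $n$, all occupied sites of $S$ would be in $H_{n-1}\cup H_n$. This is impossible:

- In Case A, the site would have fewer than $\theta-M$ occupied outer neighbors and fewer than $M$ occupied inner ones.
- In Case B, a deep site would have fewer than $m/4+M\le m/2$ occupied neighbors in $S$.
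- In Case B, a shallow point would have fewer than $L$ $\mathcal L^j$-neighbors for each $j\le3$. Some set of $d$ neighbors in $S$ would then contain fewer than $5L$ occupied sites, although the point is not weak.

Each site of $S\setminus H_n$ has a down mark in block $n$, so $W_n$ holds. For $i=1$, before a first rejection in $S\setminus H_n$ we would have $\eta\ge\pi$ on $S\setminus(H_{n-1}\cup H_n)$. The site would then have at least $\theta$ occupied neighbors. So there is no rejection, and $W_n$ holds.

Now let $v$ be generic, and let $U_n^z\subset S+z$ be the set given by the translated construction. By translation invariance,

$$\mathbb E\,\Big|U_n\setminus\bigcup_{z\in X_v}U_n^z\Big|=\sum_{x\in S}\mathbb P\big(0\in U_n^{-x},\ 0\notin U_n^{-x+z}\text{ for all }z\in X_v\big).$$

For distinct $x,x'\in S$, one of $\pm(x-x')$ is in $X_v$. So the events on the right are disjoint. Each implies $\pi_{n\tau}(0)=1$, so the sum is at most $p+e^{-\tau}\le1-1/(2d)$. Therefore $U_n\subset\bigcup_{z\in X_v}U^z_n$ with probability at least $1/(2d)$.

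These inclusions are independent for values of $n$ that are $2d^{31}$ apart. With overwhelming probability, one of them occurs with $n_0\le n\le3n_0/2$. If $\bigcap_{z\in X_v}W^z$ holds, the translates of $W_n$ hold by the previous step, and hence so does $W_n$.

Thus under either hypothesis of (D1), outside an event whose complement has overwhelming probability, $W_n$ holds for all $3n_0/2\le n\le2n_0$. This proves (D1) for $i=1$. For $i=0$, suppose also that a site of $Q_{d^3T}$ is occupied at time $2T$. Tracing occupied sites backward gives a nearest neighbor path of deep points $(y,n)$, of diameter at least $d^{32}$, with $y\in H_{n-1}\cup H_n$. Each of them is within $2D+1$ of a seed, which contradicts (5.3). □

## 6. Thresholds close to $d$ (proof of Lemma 2.4)

Here a single vacancy can block a site at the interface, so we verify (3.1) and (3.2) directly. Distances are in the $\ell^1$ norm. Let $\lambda=\lambda_1=d^{1-o(1)}$ and $\gamma=\varepsilon/12$. The number $\mu=\max(k,a/(1+\varepsilon/2))$ satisfies $d(1-p)\le\mu$ and $I(\mu,k)\le\ell/(1+\varepsilon/2)$. By Stirling's formula,

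$$\lambda\,\mathbb P(\mathrm{Bin}(d,p)\ge\theta)\ge\lambda\,\mathbb P(\mathrm{Bin}(d,\mu/d)=k)\ge d^{1-o(1)}e^{-I(\mu,k)}\ge d^{4\gamma}.\tag{6.1}$$

Extend the marks to negative times. Let $\pi$ now be the stationary process that accepts every up mark. Let $\eta=\pi$ up to time 0, and let $\eta$ follow the threshold rule afterward. Divide time into *slots* of length $\Delta=\ell^2/\lambda$, grouped into blocks of length $\tau\sim d^{-\gamma}$. Set $J=\lfloor d^{\gamma/20}\rfloor$. Call $(x,n)$ a *seed* unless both of the following hold:

(a) For each sign $\pm$, there is an up mark at $x$ in block $n-1$ at which at least $\theta$ of the sites $x\pm e_1,\dots,x\pm e_d$ have as their last mark an up mark of age at most $\Delta$.

(b) In each slot of blocks $n-2,n-1,n$, at most $J/2$ neighbors of $x$ have a down mark or no up mark.

For (a), group the slots in pairs, and test the first up mark at $x$ in the second slot of each pair. The tests are independent. By (6.1), each succeeds with probability at least $d^{4\gamma}/(4\lambda)$. The count in (b) is binomial with mean $d^{o(1)}$. So a point is a seed with probability at most $\exp(-d^{\gamma/30})$.

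Let $\Sigma_n$ be the set of sites that are seeds in block $n$, and define $B_n$ by Lemma 4.1(i) with $C=8$. Call a point *special* if it is within $3r$ of a seed.

Call $(x,n)$ *sick* if $\eta_t(x)<\pi_t(x)$ at some time of block $n$. The first such time is its *onset*. A *predecessor* of it is a sick point $(y,n)$ or $(y,n-1)$, with $y\sim x$ and an earlier onset.

If a sick point $(x,n)$ is not a seed, the last mark at $x$ up to its onset is a rejected up mark. By (a), that mark lies in block $n-1$ or $n$. At that time at least $d+1$ neighbors were vacant in $\eta$, and by (b) at most $J$ were vacant in $\pi$. So at least $d+1-J$ neighbors carry predecessors.

Suppose that $(x,n)$ is sick, that $x\notin B_n$, and that the hypothesis of Lemma 4.1(i) holds there. Then we can move to a predecessor $(y,n')$ with $y\notin B_{n'}$, as follows.

1. If $(x,n)$ is special, take any such predecessor. One exists, since fewer than $d/2$ neighbors are in $B_{n-1}\cup B_n$.
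2. Otherwise all predecessors qualify. If there is one with $y=x+e_j$, take it.
3. If there is none, there is one with $y=x-e_j$ and $j\le J$; take it. In this case the mark in (a) for the sign $+$ left $x$ occupied. So $x$ has a down mark in block $n-1$ or $n$.

Let $N=d^7$, and follow these moves until the block number has decreased by $N$. Consecutive moves within a block run along a chain of up marks. By (2.3) and Lemma 4.1(ii), with overwhelming probability there is no chain of $d^6$ up marks in one block, and the hypothesis of Lemma 4.1(i) holds, throughout distance $d^{14}$ of the starting point. The path is then well defined and stays within that distance.

Let $v_j=\log(100j^2)$. We show that the spatial displacement $z$ of the path has $v\cdot z\ge1$, with overwhelming probability.

First shorten the path. On reaching a special point, jump to the successor of the last point of the path within $9r$ of it, or to the endpoint if there is no successor. The result is a sequence of distinct points, joined by at least $N/(9r+2)$ moves. These are moves of kinds 2 and 3, and jumps of length at most $9r+2$. The jumps start at special points more than $9r$ apart, so the events that those points are special are independent.

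For a given sequence with $s$ moves of kind 3, the required down marks are present with probability at most $(2\tau)^{s/2}$. Use the Cauchy–Schwarz inequality to separate these from the special points. Give each move with displacement $y$ the weight $e^{-v\cdot y}$. The sum over one move is then at most

$$2\sum_{j\ge1}\frac1{100j^2}+200J^3(2\tau)^{1/4}+d^{O(1)}\exp(-d^{\gamma/30}/2)\le\frac12.$$

So the probability that the marks permit any such sequence with $v\cdot z<1$ is at most $2e\,2^{-N/(9r+2)}$. Reversing all signs gives, in the same way, a path with $v\cdot z\le-1$.

Let $A$ be the set of $(x,n)$ such that $(x,nN)$ is sick and $x\notin B_{nN}$. Let $E$ be the set of $(x,n)$ for which one of the exceptional events above occurs, for sequences starting at $(x,nN)$ and staying within distance $d^{14}$. These events depend only on marks within distance $2d^{14}$, so (3.1) holds. We have shown (3.2), with $Y_1=\{z\in Q_{d^{14}}:v\cdot z\ge1\}$ and $Y_2=-Y_1$.

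There are no sick points with $n\le0$, so $A\subset\mathcal D$ by Lemma 3.1(ii). Hence $(0,nN)$ is sick with probability $o(1)$, uniformly in $n$. Since $\pi$ has density $p=1-o(1)$, attractivity shows that the process survives. □

## 7. Related results, notes

(1) The mean-field constant of Fontes and Schonmann (2008) is $\Phi_\theta=\inf_{u>0}u/f_\theta(u)$. For $\theta\ge2$, the inequality $f_\theta(u)\le u/\Phi_\theta$ is strict for small $u>0$, and the infimum defining $\beta_\theta$ is attained. Integrating gives $\beta_\theta>\Phi_\theta$. For instance, $\beta_2\approx3.588$ and $\Phi_2\approx3.351$. So lattices and trees of the same large degree have different limits. The constant $\beta_\theta$ is also the average degree at which sparse random graphs stop being $\theta$-orientable [Cain, Sanders and Wormald (2007); Fernholz and Ramachandran (2007)]. We did not use this fact.

(2) Theorem 1.1 describes the crossover between its cases (ii) and (iii). If $(d-\theta)/\log d\to\kappa\in(0,\infty)$, then $\lambda_c\sim d/(\alpha\log d)$, where $\alpha>\kappa$ solves $I(\alpha,\kappa)=1$.

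(3) The arguments need $\lambda$ to differ from $\lambda_c$ by a fixed factor. They do not identify the second order term of $\lambda_c$, and they do not decide whether the process survives at $\lambda_c$.
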